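# The Nontrivial Zeros of the 6j Symbols Lie near the Border of the Racah Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nontrivial zeros of the $6j$ symbols are studied by means of their contiguity relations. It is proved that a vanishing $6j$ symbol with spins at most $N$ has degree $O(N^{12/17+\varepsilon})$. The zero entries of a large Racah matrix are thus confined to a thin layer along its border. The greatest common divisor of contiguous Racah sums is determined asymptotically and is used to define a height function on the cone of admissible spins. This function is shown to be small at a zero of large degree and to have a uniform positive lower bound at interior lattice points. Dirichlet's approximation theorem makes these two properties incompatible.

*2020 Mathematics Subject Classification:* 33C45; 33C80; 11B65; 81R05

## 1 Introduction

The aim of this paper is to determine where a $6j$ symbol can vanish when all of its selection rules are satisfied.

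Recoupling coefficients are alternating sums, and their explicit expressions say little about their vanishing. The issue is visible in the work of Genest and Vinet [7], who used contiguity relations to write the $9j$ symbols of $\mathfrak{su}(1,1)$ as multiples of a vacuum coefficient. This presupposes that the vacuum coefficient is nonzero, whereas their symmetry relations make it vanish when $\alpha_1=\alpha_3$, $\alpha_2=\alpha_4$ and $N+x+y$ is odd, in their notation. The basic case of the problem is that of the $6j$ symbols. They are the values of the Racah polynomials for both $\mathfrak{su}(2)$ and $\mathfrak{su}(1,1)$, and the higher recoupling coefficients are built from them [19].

The *nontrivial zeros* of the $6j$ symbols have been studied since Racah [11] met one in connection with the group $G_2$; see the account of Biedenharn and Louck [2]. Other zeros were related to exceptional Lie algebras by Vanden Berghe, De Meyer and Van der Jeugt [18]. The zeros are customarily sorted by their *degree* $d$, which is the number of terms of the Racah sum minus one. Those of degree one were described by Brudno and Louck [3], and infinite families of degree two were found by Beyer, Louck and Stein [1]. Particular families were treated by Cagliero and Szechtman [4] in their classification of uniserial modules. The Ponzano–Regge formula, proved by Roberts [16] and refined by Garoufalidis and van der Veen [6], does not settle the question because its leading term oscillates. To our knowledge, no general bound on the degree of a zero was known beyond the trivial one, which is linear in the spins.

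The following result will be established.

**Theorem.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If the spins $j_1,\dots,j_6\le N$ satisfy the selection rules and the degree satisfies*
$$d>C_\varepsilon N^{12/17+\varepsilon},$$
*then $\begin{Bmatrix}j_1&j_2&j_3\\ j_4&j_5&j_6\end{Bmatrix}\neq0$.*

In the Racah matrix, whose rows and columns are labelled by $j_1$ and $j_4$, the degree of an entry is its distance to the border. All zero entries therefore lie within $O(N^{12/17+\varepsilon})$ of the border. For each $\delta>0$, only finitely many zeros satisfy $d\ge\delta\max j_i$. The proportion of zeros among the admissible symbols with spins at most $N$ is $O(N^{-5/17+\varepsilon})$.

The proof starts from the following observation. Contiguous Racah sums are governed by a vector of two integers, and at a zero the greatest common divisor of these integers is as large as the vector itself. Both quantities will be seen to be nearly homogeneous in the spins on the logarithmic scale. A zero of large degree thus produces a whole ray on which contiguous sums have ratios of very small height. Congruences then force this ratio to be an algebraic function along the ray, which a $7$-adic computation rules out.

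Several ideas are borrowed. The congruences are modelled on those of Gessel for the Apéry numbers [8]. Their combination with contiguity relations is in the spirit of Dwork [5], and the step function $\varphi$ below is the zigzag diagram of a hypergeometric motive [15]. The extrapolation of an auxiliary polynomial by congruences follows Perelli and Zannier [10].

The material is arranged as follows.

- Section 2: Racah sum, contiguity relations, first $p$-adic estimates.
- Section 3: congruences, common divisor of contiguous sums.
- Section 4: asymptotic height and its value at a zero.
- Section 5: absence of closed forms, lower bound for the height, proof of the theorem.

Quoted results and two computations are placed in the appendices.

## 2 The Racah sum and its contiguity relations

In this section, the Racah sum is embedded in a $2\times2$ matrix that obeys first order contiguity relations and has an explicit determinant.

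### 2.1 Parameters

Put
$$a_1=j_1+j_2+j_3,\quad a_2=j_1+j_5+j_6,\quad a_3=j_2+j_4+j_6,\quad a_4=j_3+j_4+j_5,$$
$$b_1=j_2+j_3+j_5+j_6,\quad b_2=j_1+j_3+j_4+j_6,\quad b_3=j_1+j_2+j_4+j_5 .$$
The selection rules state that $n=(a,b)$ belongs to the rank six lattice
$$\Lambda=\Big\{(a,b)\in\mathbb Z^4\times\mathbb Z^3:\ \sum a_i=\sum b_k\Big\}$$
and to the cone $K\subset\Lambda\otimes\mathbb R$ defined by $b_k\ge a_i$. Such an $n$ is called *admissible*. The degree is $d=\min(b_k-a_i)$, and a point is *interior* if $d>0$. We write $|n|$ for the maximum norm, which is comparable to the largest spin, and $a_*=\max a_i$.

The sixteen linear forms $a_i$ and $b_k-a_i$ will be called the *walls*. Each $a_i$ is the sum of three of the twelve differences, and each difference is used once. Hence
$$W(n)=\frac{\prod_i a_i!}{\prod_{i,k}(b_k-a_i)!}$$
is a product of four trinomial coefficients. For $a_*\le z\le\min b_k$, consider the signed multinomial coefficient
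$$t_n(z)=\frac{(-1)^z\,z!}{\prod_i(z-a_i)!\prod_k(b_k-z)!},$$
and let $t_n(z)=0$ for other $z$. Define the integers
$$A(n)=\sum_z t_n(z),\qquad B(n)=\sum_z z\,t_n(z),\qquad G(n)=\gcd\big(A(n),B(n)\big),$$
and let $v(n)=(A(n),B(n))^{\mathsf T}$. Racah's formula [2] reads
$$\begin{Bmatrix}j_1&j_2&j_3\\ j_4&j_5&j_6\end{Bmatrix}=\frac{A(n)+B(n)}{\sqrt{W(n)\prod_i(a_i+1)}}.\tag{2.1}$$

To each of the seven coordinates $\gamma$ we attach a vector $c_\gamma\in\Lambda$. Its coordinates all equal $1$, except for the coordinate $\gamma$, which is $0$ if $\gamma=a_i$ and $2$ if $\gamma=b_k$. Every wall equals $0$ or $1$ at $c_\gamma$. For any integer $z$,
$$n=\sum_i(z-a_i)c_{a_i}+\sum_k(b_k-z)c_{b_k}.$$
Thus the $c_\gamma$ generate $\Lambda$ as a group and the admissible points as a monoid.

### 2.2 Contiguity relations

Let $x$ be an indeterminate and write $\zeta=z+x$. For $n\in\Lambda$ and $z\in\mathbb Z$ put
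$$t_n(z,x)=\frac{(-1)^z(1+x)_z}{\prod_i(1+x)_{z-a_i}\prod_k(1-x)_{b_k-z}},$$
where $(u)_r=\Gamma(u+r)/\Gamma(u)$ for $r\in\mathbb Z$. The order of this rational function at $x=0$ is
$$\nu_n(z)=\#\{i:z<a_i\}+\#\{k:z>b_k\}-\mathbf 1_{z<0}.$$
For admissible $n$, this order is $3$ outside $0\le z\le|n|$. A rational $2\times2$ matrix $Y(n)$ with first column $v(n)$ is therefore defined by
$$\sum_z t_n(z,x)\binom1\zeta\equiv Y(n)\binom1x\pmod{x^2}.$$

One has
$$\frac{t_n(z+1,x)}{t_n(z,x)}=\frac{(\zeta+1)\prod_k(\zeta-b_k)}{\prod_i(\zeta+1-a_i)}.\tag{2.2}$$
Since $\sum a_i=\sum b_k$, the polynomial
$$Q_n(\zeta)=\prod_i(\zeta-a_i)-\zeta\prod_k(\zeta-b_k)=q_2\zeta^2+q_1\zeta+q_0$$
has degree at most two, with $q_0=\prod a_i$ and $2q_2=\sum b_k^2-\sum a_i^2$. For $E(z)=t_n(z,x)\prod_k(\zeta-b_k)$, relation (2.2) gives
$$E(z-1)-E(z)=t_n(z,x)\,Q_n(\zeta)/\zeta.\tag{2.3}$$

Suppose that $n$ and $n-c_\gamma$ are admissible and that all $a_i(n)\ge1$. Summing (2.3) expresses $\sum_z t_n(z,x)/\zeta$, modulo $x^2$, through the two sums that define $Y(n)$. Moreover $t_{n-c_\gamma}(z-1,x)=\pm t_n(z,x)(\zeta-\gamma)/\zeta$, with a sign depending only on $\gamma$. It follows that
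$$Y(n-c_\gamma)=M_\gamma(n)Y(n),\qquad M_\gamma(n)=\pm\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1+\gamma q_1/q_0&\gamma q_2/q_0\\-\gamma&1\end{pmatrix}.\tag{2.4}$$
Here $\det M_\gamma(n)=Q_n(\gamma)/q_0=W(n-c_\gamma)/W(n)$. Since $Y(0)$ is the identity matrix, joining $0$ to $n$ through $c_{b_1}$ and $n+c_{b_1}$ yields
$$\det Y(n)=W(n).\tag{2.5}$$
In particular $v(n)\ne0$. Both $q_0$ and $Q_n(\gamma)$ are products of walls, and $M_\gamma(n)\in GL_2(\mathbb Z_p)$ when the prime $p$ divides neither.

### 2.3 First $p$-adic estimates

For $y=(a,b)\in\Lambda\otimes\mathbb R$ and $u\in\mathbb R$, let
$$\varphi_y(u)=\lfloor u\rfloor-\sum_i\lfloor u-a_i\rfloor-\sum_k\lfloor b_k-u\rfloor,\qquad \omega(y)=\sum_i\lfloor a_i\rfloor-\sum_{i,k}\lfloor b_k-a_i\rfloor .$$
The function $\varphi$ is nonnegative and periodic in $y$ and $u$. Its mean value in $u$ is $3$, and it equals $3$ when $y\in\Lambda$ and $u\notin\mathbb Z$. The function $\omega$ takes values in $[0,8]$ and vanishes on $\Lambda$. By Legendre's formula, $\operatorname{ord}_pW(n)=\sum_{r\ge1}\omega(n/p^r)$.

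Let $n$ be admissible and $|n|<p^{e+1}$. Legendre's formula, applied to each Pochhammer symbol, gives
$$t_n(z,p^e\xi)\in p^{\sum_{r=1}^e\varphi_{n/p^r}(z/p^r)}\,\mathbb Z_p[[\xi]],\qquad 0\le z\le|n|.\tag{2.6}$$
If $n\in p^f\Lambda$ with $0\le f\le e$, a term with $\operatorname{ord}_pz=r<f$ is thus divisible by $p^{3(f-r)}$. Consequently
$$\begin{pmatrix}1&0\\0&p^{-f}\end{pmatrix}Y(n)\begin{pmatrix}1&0\\0&p^{e}\end{pmatrix}\ \text{ has entries in }\mathbb Z_p\text{ and determinant }p^{e-f}W(n).\tag{2.7}$$
Taking $f=0$ and $e$ minimal, one finds for $n\neq0$
$$\operatorname{ord}_pG(n)\le9\,\big\lfloor\log|n|/\log p\big\rfloor.\tag{2.8}$$

## 3 The common divisor of contiguous sums

In this section, it is shown that for most large primes $p$ the exponent of $p$ in $G(n)$ depends only on the position of $n/p$.

### 3.1 Two congruences

The first congruence is proved in Appendix B. For $p\ge7$ and admissible $n$,
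$$A(pn)\equiv A(n),\qquad B(pn)/p\equiv B(n)\pmod{p^3}.\tag{3.1}$$

A *chamber* is a connected component of the set where no wall is an integer. Let $C_+$ be the chamber in which all walls lie between $0$ and $1$. The second congruence reads as follows.

**Lemma 1.** *Fix an admissible $\lambda$. For all large $p$ and all $n_0\in\Lambda\cap pC_+$, the reduction modulo $p$ of the point $[v(p\lambda+n_0)]\in\mathbb P^1(\mathbb Q)$ depends only on $p$, on $n_0$ and on whether $A(\lambda)=0$.*

*Proof.* Join $0$ to $n_0$ by adding vectors $c_\gamma$, beginning with $c_{b_1}$. At each step, $q_0$ and $Q(\gamma)$ are products of integers between $1$ and $p-1$. Translating the path by $p\lambda$ does not change the matrices (2.4) modulo $p$. Hence $v(p\lambda+n_0)=Mv(p\lambda)$, with $M\in GL_2(\mathbb Z_p)$ and $M\equiv Y(n_0)\pmod p$. By (3.1), the point $[v(p\lambda)]$ reduces to $[1:0]$ if $A(\lambda)\ne0$ and to $[0:1]$ otherwise. ∎

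### 3.2 The exponent attached to a chamber

Call $n$ *$p$-regular* if every wall at $n$ is at distance greater than $K_0$ from $p\mathbb Z$, where $K_0$ is a large absolute constant. Two $p$-regular points of $pC$, with $C\subset K$ a chamber, can be joined inside $pC$ by steps $\pm c_\gamma$, by following the segment between them. By (2.4), $\operatorname{ord}_pG$ is the same at both points.

**Lemma 2.** *To each chamber $C\subset K$ one can attach integers $g(C)\in[0,9]$ and $\Theta_C\geq1$, with $\log\Theta_C\ll1+\sup_{y\in C}|y|$, such that*
$$\operatorname{ord}_pG(n)=g(C)$$
*whenever $p\nmid\Theta_C$ and $n\in pC$ is $p$-regular.*

*Proof.* We first show that the closure of every chamber contains a lattice point. Choose $y=(a,b)$ in the chamber with $0,a_i,b_k$ distinct modulo $1$. Then $\varphi_y$ jumps by $-1$ at the $a_i$ and by $+1$ at $0$ and at the $b_k$. Having mean $3$, it equals $3$ at a point of continuity $u\in(0,1)$. Apply the map $\gamma\mapsto\lfloor\gamma-u\rfloor+1$ to each coordinate of $y$. The resulting vector lies in $\Lambda$ because $\varphi_y(u)=3$. It lies in the closure of the chamber because the map is monotone, fixes $0$ and commutes with integer translations.

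We can therefore write $C=\lambda+C_0$, where $\lambda$ is admissible and $C_0$ is one of the finitely many chambers adjacent to $0$. For each $C_0$, fix a lattice point $n_0$ in the cone over $C_0$, with distinct nonzero coordinates and with all walls larger than $K_0$ in absolute value. For $p$ larger than an absolute constant $p_0\ge 7$, the point $n=p\lambda+n_0$ is $p$-regular and lies in $pC$. It suffices to treat this point.

Join $p\lambda$ to $n$ by first adding and then subtracting vectors $c_\gamma$, starting with $c_{b_1}$ and following a pattern that depends only on $n_0$. By (2.4),
$$Y(n)=M(p)\begin{pmatrix}1&0\\0&p^{-1}\end{pmatrix}Y(p\lambda),\qquad M(T)\in GL_2(\mathbb Q(T)).\tag{3.2}$$
The entries of $M$ are quotients of integer polynomials of bounded degree, with coefficients of size $(2+|\lambda|)^{O(1)}$. Let $T^{\mu_1},T^{\mu_2}$, with $\mu_1\le\mu_2$, be the elementary divisors of $M$ over $\mathbb Q[[T]]$. Define $g(C)$ as the order of the vector $M(T)v(\lambda)$ at $T=0$, so that $\mu_1\le g(C)\le\mu_2$.

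Let $\Theta_C$ be the absolute value of the product of $p_0!$, of $G(\lambda)$, and of the lowest coefficients of the numerators and denominators of $\det M$ and of the nonzero entries of $M$ and $Mv(\lambda)$. It has the required size, since $|t_\lambda(z)|\le7^{|\lambda|}$. We claim that
$$\mu_1\ge0,\qquad\mu_1+\mu_2\le9,\qquad\mu_2\le\mu_1+3.\tag{3.3}$$
Assume this and let $p\nmid\Theta_C$. By (3.1) and (3.2), $v(n)\equiv M(p)v(\lambda)$ modulo $p^{\mu_1+3}$. Also $\operatorname{ord}_pG(n)\le\mu_2$, because $v(n)$ is the image under $M(p)$ of a vector that is primitive modulo $p$. Together with (3.3), these two facts give $\operatorname{ord}_pG(n)=g(C)$.

To prove (3.3), take $p$ very large and put $y=n/p$. The matrix in (2.7), formed at $p\lambda$ with $e=f=1$, belongs to $GL_2(\mathbb Z_p)$. Hence $Y(n)\operatorname{diag}(1,p)$ has elementary divisors $p^{\mu_1},p^{\mu_2}$. Let $l_1\le\dots\le l_4$ be the values of $\varphi_y$ just after its four downward jumps. Adding the four values $\varphi_y(a_i)$ gives $\sum l_i=\omega(y)+6$. Thus (2.5) and (2.6) imply
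$$\mu_1+\mu_2=\omega(y)+1=\sum_i l_i-5,\qquad \mu_1\ge\min\varphi_y=l_1 .$$
The $l_i$ cover all the integers from $\min\varphi_y$ to $\max\varphi_y-1$. These include $2$ and $3$, since the mean of $\varphi_y$ is $3$. There are four cases.

| case | $l_1=0$ | $l_1=1$ | $l_1=l_2=2$ | $l_1=2<l_2$ |
|---|---|---|---|---|
| upper bound for $\mu_1+\mu_2$ | $1$ | $5$ | $6$ | $9$ |

The first three cases give (3.3) at once. In the last case it remains to show that $\mu_1\ge3$.

Write $z=pz_1+z_0$ with $|z_0|<p/2$. Then $\varphi_y(z/p)=\nu_{n_0}(z_0)$. This number equals $2$ on a single interval $I$ of integers $z_0$ and is at least $3$ elsewhere. Since $t_0(z,x)=x^3/\zeta^3$, one has $t_{n_0}(z,x)=x^3R(\zeta)$, where $R$ is rational and $R(\zeta)=O(\zeta^{-3})$ at infinity. The poles of $R$ are the points of $I$, and they are simple. The residues $r_{z_0}$ therefore satisfy
$$\sum_{z_0\in I}r_{z_0}=\sum_{z_0\in I}z_0\,r_{z_0}=0 .$$
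For fixed $z_1$, relation (2.2) shows that the series $p^{-2}t_n(pz_1+z_0,p\xi)$, $z_0\in I$, are proportional modulo $p$ to the $r_{z_0}$. Their contribution to $Y(n)\operatorname{diag}(1,p)$ thus vanishes modulo $p^3$. So does that of every other term, by (2.6). ∎

We write $g(y)=g(C)$ for $y\in C$. By (2.8), $g(C_+)=0$.

## 4 The asymptotic height

In this section, a homogeneous function is introduced that bounds the height of $B/A$ along rays. It is then shown to be small at a zero of the $6j$ symbol.

### 4.1 Definition and first properties

For interior $x\in K$, define
$$\mathfrak h(x)=\int_0^\infty\Big(\tfrac12\,\omega(x/u)-g(x/u)\Big)\,du .$$
The integrand is bounded and vanishes for $u>|x|$. Clearly $\mathfrak h(sx)=s\,\mathfrak h(x)$ for $s>0$.

Consider an interval of length $\delta$ in $[0,X]$. The numbers $u>0$ having a positive integer multiple in it form a set of measure at most
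$$\delta+\sum_{r\le X/\delta}\delta/r\ll\delta\log(2X/\delta).\tag{4.1}$$
Applying this to each wall gives
$$|\mathfrak h(x)-\mathfrak h(x')|\ll\delta\log(2X/\delta)\qquad\text{if } |x|,|x'|\le X,\ \ |x-x'|\le\delta\le X.\tag{4.2}$$

If $\sum\epsilon_rL_r=0$ with $\epsilon_r=\pm1$ and $L_r\ge0$, then $\int_0^\infty\sum\epsilon_r\lfloor L_r/u\rfloor\,du=\sum\epsilon_rL_r\log L_r$. For a bounded number of integers $L_r\le N$, Stirling's formula therefore gives
$$\log\prod_r(L_r!)^{\epsilon_r}=\int_0^\infty\sum_r\epsilon_r\lfloor L_r/u\rfloor\,du+O(\log N).\tag{4.3}$$
In particular $\log W(n)=\int_0^\infty\omega(n/u)\,du+O(\log|n|)$.

Let $H(n)=\log\big(|v(n)|/G(n)\big)$ be the height of the point $[v(n)]$. For an interior lattice point $m$, one has
$$\limsup_{\ell\to\infty}H(\ell m)/\ell\le\mathfrak h(m).\tag{4.4}$$
Indeed, $(A+B)(n-c_\gamma)=\pm(B-\gamma A)(n)$ by (2.4), and a $6j$ symbol is at most $1$ in absolute value. Taking $\gamma=a_1$ and $\gamma=b_1$ gives $|v(n)|\le|n|^{O(1)}W(n)^{1/2}$ for interior $n$. On the other hand, apply Lemma 2 and the prime number theorem to any finite number of the chambers met by the ray through $m$. This gives $\liminf\ell^{-1}\log G(\ell m)\ge\int_0^\infty g(m/u)\,du$, and (4.4) follows.

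### 4.2 The height at a zero

**Lemma 3.** *Let $n$ be a zero of the $6j$ symbol of sufficiently large degree $d$, and let $N=|n|$. For every $\varepsilon>0$,*
$$\mathfrak h(n)\ll_\varepsilon d\,(\log N)^{-13}+N^{12/17+\varepsilon}.$$

*Proof.* Since $A(n)+B(n)=0$, one has $G(n)=|v(n)|$. It is shown in Appendix C that one of the two symbols obtained by changing $j_1$ into $j_1\pm1$ has absolute value at least $\exp(-O(N^{2/3}))$. By (2.1) and (2.4),
$$\log G(n)\ge\tfrac12\log W(n)-O(N^{2/3}).\tag{4.5}$$
It remains to compare $\log G(n)$ with $\int_0^\infty g(n/u)\,du$.

Choose $i$ with $a_i=a_*$ and put $n'=n-d\,c_{a_i}$. This point has degree zero, so $G(n')$ is a single multinomial coefficient $a_*!/\prod_rL_r!$. Each $L_r$ is the value of a wall at $n'$. Define the bounded function
$$F(u)=g(n/u)-\Big(\lfloor a_*/u\rfloor-\sum_r\lfloor L_r/u\rfloor\Big).$$

Suppose that no interval $[w(n)-d,w(n)]$, with $w$ a wall, contains a positive multiple of $u$. Then $F(u)=0$. To see this, let $p\to\infty$ and choose integers $s$ with $p/s\to u$. All the matrices (2.4) on the straight path from $sn$ to $sn'$ lie in $GL_2(\mathbb Z_p)$. Hence $\operatorname{ord}_pG(sn)=\operatorname{ord}_pG(sn')$, which is the equality $F(u)=0$ by Lemma 2 and Legendre's formula. By (4.1), $F$ is thus supported on a set of measure $O(d\log N)$.

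Put $P=N^{12/17}$. For a prime $p>P$, one has $\operatorname{ord}_p\big(G(n)/G(n')\big)=F(p)$, unless $n$ is not $p$-regular or $p$ divides the relevant $\Theta_C$. Both sides are bounded in all cases.

- The primes for which $n$ is not $p$-regular divide a nonzero integer of size $N^{O(1)}$.
- The points $n/u$ with $u>P$ meet $O(N/P)$ chambers, each with $\log\Theta_C\ll N/P$.
- The primes $p\le P$ contribute $O(P)$ to $\log G(n)$ and $\log G(n')$, by (2.8).

Therefore
$$\log\frac{G(n)}{G(n')}=\sum_{p>P}F(p)\log p+O\big(P+(N/P)^2\big).$$
The step function $F$ vanishes beyond $N$ and has $O(N/U)$ jumps in each interval $[U,2U]$. Apply (A.1) to each interval on which it is a nonzero constant. This gives
$$\sum_{p>P}F(p)\log p=\int_0^\infty F(u)\,du+O\big(d(\log N)^{-13}+N^{1+\varepsilon}P^{-5/12}+P\big).$$
The lemma follows from these two estimates, from (4.5), and from (4.3) applied to $G(n')$ and $W(n)$. ∎

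## 5 A uniform lower bound for the height

In this section, it is first shown that $B/A$ is not algebraic along any interior ray. This is converted into a lower bound for $\mathfrak h$, from which the theorem follows.

### 5.1 Absence of closed forms

**Lemma 4.** *Let $m$ be an interior lattice point. No nonzero polynomial $F(\ell,X,Y)$ over $\mathbb Q$, homogeneous in $X,Y$, satisfies $F(\ell,A(\ell m),B(\ell m))=0$ for all large $\ell$.*

*Proof.* Suppose that $F$ exists, and put $\rho(\ell)=[A(\ell m):B(\ell m)/\ell]$. Write $F(\ell,X,\ell Y)=\ell^rF_1(\ell,X,Y)$ with $F_1(0,X,Y)\not\equiv0$. Fix $\ell$, use the relation at $p\ell$ for large primes $p$, and reduce it modulo $p$ with (3.1). This shows that $\rho(\ell)$ is a root of $F_1(0,X,Y)$. Hence $\rho$ takes only finitely many values.

By (2.4), $\rho(\ell+1)=T(\ell)\rho(\ell)$ with $T\in GL_2(\mathbb Q(\ell))$. For two fixed points $\rho',\rho''$, the equation $T(\ell)\rho'=\rho''$ holds either identically or for finitely many $\ell$. For large $\ell$, the value $\rho(\ell+1)$ is therefore a function of $\rho(\ell)$, and $\rho$ is eventually periodic. After replacing $m$ by a multiple, we may assume that $\rho$ is constant.

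Let $a_*=a_*(m)$. By Dirichlet's theorem on primes in progressions, there are infinitely many $\ell$ for which $p=\ell a_*+1$ is prime. For such $\ell$, the first term $t_{\ell m}(\ell a_*)$ is prime to $p$ and all the others are divisible by $p$. The constant value of $\rho$ is thus $[1:a_*]$, that is,
$$\sum_z(z-\ell a_*)\,t_{\ell m}(z)=0\qquad\text{for all }\ell\ge1.\tag{5.1}$$

Now take $n=7^fm$ and $\alpha=7^fa_*$ in the expansion (B.3) of Appendix B. Its left side vanishes by (5.1). The expression in square brackets on its right side is linear in $z$, so by (5.1) it may be replaced by its value at $z=\alpha$. One obtains the $7$-adic estimate
$$6\kappa_3\,Q_n(\alpha)\,A(n)=O(7^{5f}).$$
Here $\kappa_3\ne0$, and $Q_n(\alpha)=7^{4f}a_*\prod_k(b_k(m)-a_*)\ne0$. Hence $\operatorname{ord}_7A(7^fm)\to\infty$.

On the other hand, apply (2.7) with $e=f+e_0$, where $7^{e_0}>|m|$. The first column of that matrix is $A(7^fm)\,(1,a_*)^{\mathsf T}$. Its determinant has order $e_0+\operatorname{ord}_7W(m)$, independently of $f$. Thus $\operatorname{ord}_7A(7^fm)$ is bounded, which is a contradiction. ∎

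### 5.2 The lower bound

**Lemma 5.** *There is an absolute constant $c_0>0$ such that $\mathfrak h(m)\ge c_0$ for every interior lattice point $m$.*

*Proof.* We first claim that the set
$$\{\tau\in[0,1]:\tau m\in\Lambda+C_+\}\tag{5.2}$$
has measure at least $\delta_0$, for an absolute constant $\delta_0>0$. Otherwise, take a sequence $m_r$ for which the measure tends to $0$. Let $V$ be a rational subspace of least dimension containing infinitely many terms of the sequence, and keep only those terms. Each nontrivial character of the torus $V/(V\cap\Lambda)$ is then trivial on only finitely many of the circles $\{\tau m_r\}$. By Weyl's criterion, these circles become equidistributed in the torus. But $C_+\cap V$ is open in $V$, and it is nonempty because it contains the small positive multiples of $m_r$. This contradiction proves the claim.

Fix $m$. For $\tau_0$ in (5.2), the points $(\tau_0+r)m$, $r=1,2,3$, lie in chambers $\lambda_r+C_+$ with $\lambda_r$ admissible. Two of the numbers $A(\lambda_r)$ are both zero or both nonzero. By Lemma 1, there is therefore a finite union of intervals $\mathcal T\subset[2,4]$, of measure at least $\delta_0$, with the following property. If $\ell$ is large and $p$ is a prime with $\ell/p\in\mathcal T$, then
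$$[v(\ell m)]\equiv[v(\ell'm)]\pmod p\quad\text{for some }\ell'\in\{\ell-p,\ \ell-2p\}\text{ with }\ell'\ge\ell/4.\tag{5.3}$$
By the prime number theorem, the product of these primes exceeds $e^{\delta_1\ell}$ for large $\ell$, where $\delta_1=\delta_0/17$.

Choose an integer $J\ge13$, and then $c_0>0$, such that
$$\beta:=\frac3J\log(eJ)+Jc_0<\frac{\delta_1}3 .$$
Suppose that $\mathfrak h(m)<c_0$. By (4.4), the primitive vector $(X_\ell,Y_\ell)=v(\ell m)/G(\ell m)$ has norm at most $e^{c_0\ell}$ for large $\ell$. Take $L$ large, put $I=\lceil2L/J\rceil$, and consider
$$F(\ell,X,Y)=\sum_{i=0}^I\sum_{k=0}^Jf_{ik}\binom\ell iX^kY^{J-k}.$$
Since $\binom\ell i\le(e\ell/I)^I$ for $i\le I\le\ell$, one has
$$\Big|\binom\ell iX_\ell^kY_\ell^{J-k}\Big|\le e^{\beta\max(\ell,L)}\qquad\text{for }\ell\ge L/4 .$$
The conditions $F(\ell,X_\ell,Y_\ell)=0$ for $L/4\le\ell\le L$ are at most $L$ linear equations in at least $2L$ unknowns. By Siegel's lemma, they have a nonzero integer solution with $|f_{ik}|\ll Le^{\beta L}$.

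It follows by induction that $F(\ell,X_\ell,Y_\ell)=0$ for all $\ell>L$. Indeed, the primes in (5.3) are larger than $I$, so that $\binom\ell i\equiv\binom{\ell'}i\pmod p$. By the induction hypothesis, each of these primes divides the integer $F(\ell,X_\ell,Y_\ell)$. This integer is $O(\ell^2e^{2\beta\ell})$, which is less than $e^{\delta_1\ell}$, and so it vanishes. This contradicts Lemma 4. ∎

### 5.3 Proof of the theorem

Suppose that for some $\theta>12/17$ there are infinitely many zeros $n$ with $d\ge N^\theta$, where $N=|n|$. Put $x=n/d$. Every wall is at least $1$ at $x$, and Lemma 3 gives $\mathfrak h(x)\ll(\log N)^{-13}$.

By Dirichlet's approximation theorem in dimension six, there are a positive integer $q\ll(\log N)^{12}$ and a point $m\in\Lambda$ such that $|qx-m|\ll(\log N)^{-2}$. For large $N$ the point $m$ is interior. Homogeneity and (4.2) give
$$\mathfrak h(m)\le q\,\mathfrak h(x)+O(1/\log N)=O(1/\log N).$$
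This contradicts Lemma 5. Only finitely many zeros therefore satisfy $d\ge N^\theta$, which proves the theorem. ∎

## 6 Conclusion

In this paper, the contiguity relations of the Racah sum have been studied at the primes as well as over the real numbers. The comparison shows that all nontrivial zeros of the $6j$ symbols lie near the boundary of the admissible cone.

Several questions remain open. The constant $C_\varepsilon$ has not been made explicit, and the zeros of small degree have not been classified. The exponent $12/17$ comes from the distribution of primes in short intervals and is unlikely to be optimal; we do not know whether the degrees of the zeros are bounded. It would also be of interest to treat the $3j$ symbols [13] and the vacuum $9j$ coefficients of [7], where the zeros forced by symmetry must be set aside. General $9j$ symbols would need a further idea, since the argument uses the fact that the contiguity system has rank two.

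## A Quoted results

**Primes in short intervals** (Huxley [9]; see also [12]). For fixed $\varepsilon,D>0$, uniformly for $u\geq 2$ and $0\le h\le u$,
$$\sum_{u<p\le u+h}\log p=h+O\big(h(\log u)^{-D}+u^{7/12+\varepsilon}\big).\tag{A.1}$$

**Morita's gamma function** [14, Chapter 7]. Let $p\ge7$. The function $\Gamma_p:\mathbb Z_p\to\mathbb Z_p^\times$ is locally analytic and preserves congruences modulo $p$. It satisfies
$$r!=(-1)^{r+1}p^{\lfloor r/p\rfloor}\lfloor r/p\rfloor!\,\Gamma_p(r+1),\qquad\Gamma_p(x)\Gamma_p(1-x)=(-1)^s,$$
where $x\equiv s\pmod p$ and $1\le s\le p$. The quotient $\Gamma_p(x+1)/\Gamma_p(x)$ equals $-x$ if $x$ is a unit and $-1$ otherwise. For $z\in\mathbb Z_p$,
$$\log\Gamma_p(pz)=\sum_{r\text{ odd}}\kappa_rz^r,\qquad\kappa_r\to0,\quad\kappa_3\in p^3\mathbb Z_p,\quad\kappa_r\in p^4\mathbb Z_p\ \ (r\ge5).\tag{A.2}$$
For $p=7$ one has $\kappa_3\ne0$, because $\Gamma_7(14)/\Gamma_7(7)^2=\frac12\binom{14}7=1+5\cdot7^3$.

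## B Multiplication of the spins by a prime

Let $p\ge7$ and let $n$ be admissible. Put
$$L_r(z)=z^r+\sum_k(z-b_k)^r-\sum_i(z-a_i)^r .$$
This polynomial is homogeneous of degree $r$ in $(z,n)$ and has degree at most $r-2$ in $z$. Moreover $L_1=0$ and $L_3=6q_2z+\text{const}$.

Let $E(z)$ be as in (2.3), with $x=0$. The formulas of Appendix A give
$$t_{pn}(pz)=t_n(z)\exp\Big(\sum_{r\ge3\text{ odd}}\kappa_rL_r(z)\Big),\tag{B.1}$$
and, for $z'=pz+s$ with $0<s<p$,
$$t_{pn}(z')=p^3E(z)\,\frac{z'}{\prod_i(z'-pa_i)}\cdot\frac{\Gamma_p(z')\prod_k\Gamma_p(z'-pb_k)}{\prod_i\Gamma_p(z'-pa_i)}.\tag{B.2}$$
Thus $t_{pn}(pz)\equiv t_n(z)\pmod{p^3}$ and $t_{pn}(z')\equiv p^3E(z)s^{-3}\pmod{p^4}$. Since $\sum_{s=1}^{p-1}s^{-2}\equiv0\pmod p$, this proves (3.1).

Now fix $p$. Let $n\in p^f\Lambda$ be interior and let $\alpha\in p^f\mathbb Z$. It will be shown that, $p$-adically as $f\to\infty$,
$$\frac{B(pn)}p-\alpha A(pn)=\sum_zt_n(z)\Big[z-\alpha+\kappa_3\big((z-\alpha)L_3(z)-6Q_n(z)\big)\Big]+O(p^{5f}).\tag{B.3}$$
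The terms in $z^2$ inside the square brackets cancel.

Write $\eta=|p^f|_p$ and $R=\max(|z|_p,\eta)$. By (2.6) and homogeneity,
$$|t_n(z)|_p\le(\eta/R)^3,\qquad|E(z)|_p\le\eta^3,\qquad|Q_n(z)|_p\le\eta^2R^2,\qquad|L_r(z)|_p\le\eta^2R^{r-2}.$$
The exponential in (B.1) is thus $1+\kappa_3L_3(z)+O(\eta^2R^3)$. The indices divisible by $p$ therefore contribute
$$\sum_zt_n(z)(z-\alpha)\big(1+\kappa_3L_3(z)\big)+O(\eta^5)$$
to the left side of (B.3).

The last factor in (B.2) is $1+O(\eta^2)$, since $\sum a_i=\sum b_k$. With $S_r(z)=\sum_{s=1}^{p-1}(pz+s)^{-r}$, the other indices contribute
$$p^2\sum_zE(z)S_2(z)+p^3\Big(\sum_ia_i-\alpha\Big)\sum_zE(z)S_3(z)+O(\eta^5).\tag{B.4}$$
The difference $\log\Gamma_p(pz+p)-\log\Gamma_p(pz)$ has second derivative $-p^2S_2(z)$. By (A.2), for $r=2,3$ one can thus write $S_r(z)=U_r(z+1)-U_r(z)$, where $U_r$ is a power series convergent on $\mathbb Z_p$ with $U_r(0)=0$. Furthermore $U_2'(0)=-6\kappa_3/p^2$. Summation by parts and (2.3) give
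$$\sum_zE(z)S_r(z)=\sum_zt_n(z)Q_n(z)\frac{U_r(z)}z=U_r'(0)\sum_zt_n(z)Q_n(z)+O(\eta^5).$$
The last sum is $O(\eta^4)$. Hence (B.4) equals $-6\kappa_3\sum_zt_n(z)Q_n(z)+O(\eta^5)$, and (B.3) follows.

## C The neighbours of a zero

Fix $j_2,\dots,j_6\le N$, and let $y_j$ be the $6j$ symbol with $j_1=j$. It is shown here that
$$y_{j_*}=0\quad\Longrightarrow\quad\max|y_{j_*\pm1}|\ge\exp(-O(N^{2/3}))\tag{C.1}$$
for any admissible value $j_*$.

Put $J_i=j_i+\frac12$ for $i=2,3,5,6$, and $J_4=\big((j_4+\frac12)^2+\frac14\big)^{1/2}$. Let $e_1\le e_2$ be the numbers $|J_2-J_3|$, $|J_5-J_6|$, and let $e_3\le e_4$ be the numbers $J_2+J_3$, $J_5+J_6$. The admissible range is $e_2\le j\le e_3-1$. Define
$$\Pi(\sigma)=\prod_{i=1}^4(\sigma-e_i^2),\qquad f(\sigma)=-\sigma^2+(J_2^2+J_3^2+J_5^2+J_6^2-2J_4^2)\sigma+(J_2^2-J_3^2)(J_5^2-J_6^2).$$
With $\sigma=j(j+1)$, the recurrence relation of Schulten and Gordon [17] is
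$$j\sqrt{\Pi((j+1)^2)}\;y_{j+1}+(2j+1)f(\sigma)\,y_j+(j+1)\sqrt{\Pi(j^2)}\;y_{j-1}=0 .$$
For $j>0$, put $c_j=f(\sigma)/\sqrt{\Pi(\sigma)}$ and $\delta_j=\min(\sqrt\sigma-e_2,\,e_3-\sqrt\sigma)\ge\frac13$. The relation becomes
$$\alpha_jy_{j+1}+2c_jy_j+\beta_jy_{j-1}=0,\qquad\alpha_j,\beta_j\ge0,\qquad\alpha_j,\beta_j=1+O(1/\delta_j).\tag{C.2}$$

The triangles with sides $(J_4,J_2,J_6)$ and $(J_4,J_3,J_5)$ are nondegenerate. Hinge them along $J_4$, with the sides $J_2$ and $J_3$ meeting. The square of the sixth edge of the resulting tetrahedron ranges over an interval $[s_-,s_+]\subset[e_2^2,e_3^2]$. By the Cayley–Menger formula, $\Pi-f^2=576\,\sigma\,\mathrm{Vol}^2$. Hence
$$c_j^2-1=4J_4^2\,\sigma(\sigma-s_-)(\sigma-s_+)/\Pi(\sigma).$$
Up to the factor $4J_4^2$, the quantity $(c_j^2-1)\delta_j$ can be written in the two forms
$$\frac{\sigma}{\sigma-e_1^2}\cdot\frac{s_--\sigma}{e_3^2-\sigma}\cdot\frac{s_+-\sigma}{e_4^2-\sigma}\cdot\frac{\delta_j}{\sigma-e_2^2},\qquad\frac{\sigma-s_-}{\sigma-e_1^2}\cdot\frac{\sigma-s_+}{\sigma-e_2^2}\cdot\frac1{e_4^2-\sigma}\cdot\frac{\sigma\delta_j}{e_3^2-\sigma}.$$
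The factors of the first form are positive and nonincreasing for $\sigma<s_-$. Those of the second are positive and nondecreasing for $\sigma>s_+$. For a large constant $K_1$, the indices with $(c_j^2-1)\delta_j>K_1$ therefore form an initial and a final segment of the range. If $e_2=0$, then $s_-=0$ and the initial segment is empty.

On these segments $2|c_j|>\alpha_j+\beta_j$. The two end values of $y_j$ are nonzero, since they have degree zero. By (C.2), $|y_j|$ increases strictly as one moves inwards from any point of either segment. Thus the zero $j_*$ lies in the complementary interval $\mathcal I$, and so does an index $j_0$ at which $|y_j|$ is maximal. The orthogonality relation $\sum_j(2j+1)(2j_4+1)y_j^2=1$ gives $|y_{j_0}|\gg N^{-3/2}$.

It remains to bound the growth from $j_*$ to $j_0$. Assume $j_0>j_*$, the other case being symmetric. Let $\epsilon=N^{-1/3}$, and let $\tilde c_j$ be $1-\epsilon^2$ times the point of $[-1,1]$ nearest to $c_j$. The sequence $\tilde c_j$ has bounded total variation, because $c_j$ is an algebraic function of bounded degree. The norms
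$$\|(X,Y)\|_j^2=X^2+2\tilde c_jXY+Y^2\ \ge\ \epsilon^2(X^2+Y^2)$$
are invariant under $(X,Y)\mapsto(-2\tilde c_jX-Y,\,X)$.

On $\mathcal I$ one has $c_j-\tilde c_j=O(\epsilon^2+1/\delta_j)$. When $\delta_j$ exceeds a suitable constant, (C.2) therefore gives
$$\|(y_{j+1},y_j)\|_{j+1}\le\Big(1+O\Big(\epsilon+\frac1{\epsilon\delta_j}+\frac{|\tilde c_{j+1}-\tilde c_j|}{\epsilon^2}\Big)\Big)\|(y_j,y_{j-1})\|_j .$$
Each of the $O(1)$ remaining steps costs a factor $N^{O(1)}$. The total growth is at most
$$\exp O\big(N\epsilon+\epsilon^{-1}\log N+\epsilon^{-2}\big)=\exp O(N^{2/3}),$$
which proves (C.1).
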